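# The fourth layer of the primitive positive constructability poset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer and Starke determined the third layer of the poset of finite structures ordered by pp-constructability. We determine the fourth layer: we list all lower covers of every element of the third layer, and show that every structure outside the first three layers lies below one of them. We also characterise, by forbidden pp-constructions, the structures equivalent to a finite group action, and we find all lower covers of each of these structures.

## 1. Introduction

Structures are relational, with a finite nonempty domain and an arbitrary signature. Groups are finite, and $S,S'$ always denote simple groups, possibly abelian.

We write $\mathbb A\le\mathbb B$ if $\mathbb A$ pp-constructs $\mathbb B$, and $\equiv$ for the associated equivalence. The resulting poset has finite meets, written $\wedge$. Its top element is the loop $\mathbb C_1$, and every other element lies below the single edge $\mathbb P_1$ [VZ].

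We regard an action of a group $G$ on a set $X$ as the structure on $X$ whose relations are the graphs of the elements of $G$. For $G\ne1$, let $P_G$ be the disjoint union of the coset spaces $G/M$, with one $M$ from each conjugacy class of maximal subgroups. Let $\mathbb P_G$ be the corresponding structure. Let $\mathbb T_3$ be the transitive tournament on three vertices.

### Previous results

The best previous result on the top of the full poset is the following.

**Theorem (Meyer and Starke [MS]).** *The lower covers of $\mathbb P_1$ are $\mathbb T_3$ and the structures $\mathbb P_S$. Every structure strictly below $\mathbb P_1$ lies below one of them.*

It extends results of Bodirsky and Starke for digraphs [BS] and of Vucaj and Zhuk for three-element structures [VZ].

Further down, classifications are known for restricted classes:

- two-element structures [BV] and products of their clones [Ol];
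- smooth digraphs [BSV];
- self-dual clones [BVZ] and Maltsev clones [FKRV] on three elements;
- multisorted Boolean clones determined by binary relations [BKa].

A cover in such a subposet need not be a cover in the full poset. To my knowledge, the lower covers in the full poset had not been determined for any element of the third layer. Bodirsky and Starke [BS] asked for the lower covers of $\mathbb T_3$ among digraphs. We answer the corresponding question among all finite structures.

### New results

We need three more kinds of structure.

- $\mathbb B_k=(\{0,1\};\mathrm{NAND}_k,\{0\},\{1\})$, where $\mathrm{NAND}_k=\{0,1\}^k\setminus\{(1,\dots,1)\}$.
- $\mathbb W$ has domain $W=\{0,1,0',1'\}$, the unary relation $\{0,1\}$, and the two binary relations
$$R_i=\{(\bar i,\bar i),\ (i,i'),\ (i',i'),\ (i',i)\},\qquad i\in\{0,1\},\quad \bar i=1-i.$$
- $\mathbb L_S$ is the action of $S$ on $P_S\sqcup\{*\}$, with $*$ fixed, expanded by the unary relation $P_S$ and the equivalence relation with classes $P_S$ and $\{*\}$.

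The Frattini subgroup $\Phi(G)$ is the intersection of the maximal subgroups of $G$. We call $G$ *Frattini-free* if $\Phi(G)=1$.

**Theorem A (the fourth layer).**

1. *The lower covers of $\mathbb T_3$ are $\mathbb B_3$, $\mathbb W$, and $\mathbb T_3\wedge\mathbb P_S$ for all $S$.*
2. *The lower covers of $\mathbb P_S$ are*
   - *$\mathbb T_3\wedge\mathbb P_S$, $\ \mathbb L_S$ and $\mathbb P_{S\times S}$;*
   - *$\mathbb P_S\wedge\mathbb P_{S'}$ for $S'\not\cong S$;*
   - *$\mathbb P_K$ for each Frattini-free group $K$ that has a unique minimal normal subgroup $N$ and satisfies $(K/N)/\Phi(K/N)\cong S$.*

*With groups taken up to isomorphism, the entries of each list are pairwise inequivalent. Every structure strictly below $\mathbb T_3$ or $\mathbb P_S$ lies below an entry of the corresponding list. Together, the listed classes are exactly the maximal elements of the poset with its first three layers removed.*

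Part 2 follows from a result that applies at arbitrary depth. Let $\mathcal F(\mathbb A)$ be the set of isomorphism types of nontrivial Frattini-free groups $G$ with $\mathbb A\le\mathbb P_G$.

**Theorem B.** *For a structure $\mathbb A\not\equiv\mathbb C_1$, the following are equivalent.*

1. *$\mathbb A$ is pp-constructable from a group action.*
2. *$\mathbb A$ pp-constructs neither $\mathbb T_3$ nor any $\mathbb L_S$.*
3. *$\mathbb A\equiv\mathbb P_1\wedge\mathbb P_{G_1}\wedge\dots\wedge\mathbb P_{G_k}$ for some $k\ge0$ and nontrivial groups $G_i$.*
4. *$\mathbb A$ is equivalent to $\mathbb P_1$ or to a group action.*

*In this case $\mathcal F(\mathbb A)$ consists of the nontrivial Frattini-free quotients of the $G_i$. The lower covers of $\mathbb A$, listed without repetition, are*

- *$\mathbb A\wedge\mathbb T_3$;*
- *$\mathbb A\wedge\mathbb L_S$ for simple $S\in\mathcal F(\mathbb A)$;*
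- *$\mathbb A\wedge\mathbb P_K$ for each nontrivial Frattini-free $K\notin\mathcal F(\mathbb A)$ all of whose proper nontrivial Frattini-free quotients belong to $\mathcal F(\mathbb A)$.*

*Every structure strictly below $\mathbb A$ lies below one of these covers.*

The theorem of Meyer and Starke is the case $\mathbb A=\mathbb P_1$, where $\mathcal F(\mathbb A)=\emptyset$. Our proofs do not use the classification of finite simple groups.

## 2. Preliminaries

By [BOP], $\mathbb A\le\mathbb B$ holds exactly when there is a minion homomorphism $\operatorname{Pol}\mathbb A\to\operatorname{Pol}\mathbb B$. Such maps preserve minor conditions. Also, every structure is equivalent to one with an idempotent polymorphism clone. Meets are given by products of clones.

Let $\mathcal C$ be a clone on a finite set $A$. For a finite nonempty set $X$, let $\mathcal C(X)$ be the set of its operations $A^X\to A$. A map $\pi\colon X\to Y$ sends $f\in\mathcal C(X)$ to the minor $\pi f\in\mathcal C(Y)$ given by $(\pi f)(a)=f(a\circ\pi)$. In particular, a group acting on $X$ acts on $\mathcal C(X)$. We write $\pi_i$ for the coordinate projections of a relation.

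An *algebra* means a finite member of the variety generated by $(A;\mathcal C)$. Each $\mathcal C(X)$ is an algebra. Subalgebras may be empty. A *block* is a class of a congruence. If $\mathcal C$ is idempotent, blocks are subalgebras.

We use two standard facts about a clone $\mathcal C$ containing a majority operation [BP].

- **Baker–Pixley theorem.** $\mathcal C$ consists of all operations that preserve all subalgebras of $A^2$.
- **Helly property.** Pairwise intersecting blocks of congruences of an algebra have a common element.

The next lemma is the free-structure criterion; see [BBKO].

**Lemma 1.** *Let $\mathbb D$ be a structure with domain $D$, and let $h\colon\mathcal C(D)\to D$. Suppose that $(h(\pi_1r),\dots,h(\pi_kr))\in R$ for every nonempty relation $R\subseteq D^k$ of $\mathbb D$ and every $r\in\mathcal C(R)$. Then there is a minion homomorphism $\mathcal C\to\operatorname{Pol}\mathbb D$.*

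*Proof.* For $f\in\mathcal C(X)$ and $a\colon X\to D$, put $\xi(f)(a)=h(af)$. This map preserves minors. For $b\colon X\to R$, the hypothesis applied to $r=bf$ shows that $\xi(f)$ sends $b$ into $R$. ∎

If $\mathbb D$ is a group action, every equivariant $h$ satisfies the hypothesis.

We also use three elementary facts about a nontrivial group $G$ and a $G$-set $X$.

- **(G1)** An equivariant map $X\to P_G$ exists if and only if $G$ has no fixed point in $X$.
- **(G2)** An equivariant map $P_G\to X$ exists if and only if every proper subgroup of $G$ has a fixed point in $X$.
- **(G3)** Let $G$ act on an algebra $B$ by automorphisms. If $f\in\mathcal C(X)$ is $G$-fixed and $a\colon X\to B$ is equivariant, then $f(a)$ is $G$-fixed.

The first two follow by considering orbits and stabilisers. For the third, $g(f(a))=f(g\circ a)=f(a\circ g)=f(a)$.

## 3. Blockers

Consider the following minor conditions on a clone $\mathcal C$.

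- $\mathrm{Cube}_k$: some $c\in\mathcal C(\mathrm{NAND}_k)$ satisfies $(\pi_ic)(x_0,x_1)=c(x_1,\dots,x_1)$ for $i=1,\dots,k$.
- $\Sigma_G$: some element of $\mathcal C(P_G)$ is $G$-fixed.
- $\Lambda_S$: some $S$-fixed $\ell\in\mathcal C(P_S\sqcup\{*\})$ satisfies $\ell(x,\dots,x;z)=\ell(x,\dots,x;x)$, where the last argument is indexed by $*$.
- $\Omega$: some $s,t,t'\in\mathcal C$ satisfy
$$t(x,y,z,z)=t(x,z,z,y)=s(x,y)=t'(y,x,z,z)=t'(y,z,z,x).$$

A structure satisfies a condition if its polymorphism clone does. $\mathrm{Cube}_2$ is the quasi Maltsev condition. A majority operation gives $\mathrm{Cube}_3$, using the coordinates $011,101,110$.

A structure $\mathbb D$ is a *blocker* for a minor condition if the structures that fail the condition are exactly the $\mathbb A\le\mathbb D$. It is known that $\mathbb T_3$ is a blocker for $\mathrm{Cube}_2$; see [St, Theorem 5.4] and [MS].

**Lemma 2.** *The structures $\mathbb B_k$, $\mathbb P_G$, $\mathbb L_S$, $\mathbb W$ are blockers for $\mathrm{Cube}_k$, $\Sigma_G$, $\Lambda_S$, $\Omega$, respectively. In particular, $\mathbb T_3\equiv\mathbb B_2$.*

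The first two cases are known; see [Op, VZ] and [MS].

*Proof.* In each case we show that the structure fails the condition. Then, for an idempotent clone $\mathcal C$ failing the condition, we give a map $h$ as in Lemma 1.

*The structure $\mathbb B_k$.* A witness $c$, applied to the tuples of $\mathrm{NAND}_k$, would produce $(1,\dots,1)$. Conversely, put $h(f)=1$ exactly when $f$ is the projection $x_1$. An element $r\in\mathcal C(\mathrm{NAND}_k)$ violating the hypothesis of Lemma 1 would witness $\mathrm{Cube}_k$. The unary relations are respected by idempotence.

*The structure $\mathbb P_G$.* Apply (G3) to the identity of $P_G$ to see that $\Sigma_G$ fails. Conversely, (G1) gives an equivariant $h\colon\mathcal C(P_G)\to P_G$.

*The structure $\mathbb L_S$.* Put $D=P_S\sqcup\{*\}$. A witness $\ell$ would send the identity tuple to $*$, by (G3). But this value is equivalent to $\ell(x,\dots,x;*)=\ell(x,\dots,x;x)\in P_S$ for $x\in P_S$, a contradiction.

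Conversely, let $E$ be the set of $f\in\mathcal C(D)$ satisfying $f(x,\dots,x;z)=x$. It is $S$-invariant and has no fixed point. Let $h$ map $E$ equivariantly to $P_S$, and everything else to $*$. Then $h$ is equivariant, and it respects the unary relation by idempotence. If $R$ is the equivalence relation and $r\in\mathcal C(R)$, then $\pi_1r$ and $\pi_2r$ agree on all tuples $(x,\dots,x;z)$. So both or neither lie in $E$.

*The structure $\mathbb W$.* For any clone $\mathcal C$ and $r\in\mathcal C(R_i)$,
$$\pi_1r=r(x_{\bar i},x_i,x_{i'},x_{i'}),\qquad \pi_2r=r(x_{\bar i},x_{i'},x_{i'},x_i).$$
Let $Y_i$ be the set of $s\in\mathcal C(\{0,1\})$ such that both expressions equal $s(x_0,x_1)$ for some $r$. Then $\Omega$ says that $Y_0\cap Y_1\ne\emptyset$.

If $\mathcal C=\operatorname{Pol}\mathbb W$ and $s\in Y_i$, then $s(0,1)\in\{0,1\}$ has a loop in $R_i$. Hence $s(0,1)=\bar i$, and $\Omega$ fails.

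Conversely, suppose $Y_0\cap Y_1=\emptyset$. Choose $\chi\colon\mathcal C(\{0,1\})\to\{0,1\}$ with value $\bar i$ on $Y_i$. Let $\kappa\colon W\to\{0,1\}$ erase primes. For $f\in\mathcal C(W)$, put $j=\chi(\kappa f)$ and
$$h(f)=\begin{cases}j'&\text{if $f$ depends on }x_{j'},\\ j&\text{otherwise.}\end{cases}$$
This respects the unary relation.

Let $r\in\mathcal C(R_i)$. Since $\kappa\pi_1r=\kappa\pi_2r$, both minors have the same $j$. Both depend only on $x_0,x_1,x_{i'}$. If $j=\bar i$, their images form the pair $(\bar i,\bar i)\in R_i$. If $j=i$, their images lie in $\{i,i'\}$. Were both images $i$, neither minor would depend on $x_{i'}$. Then $\kappa\pi_1r\in Y_i$, contradicting $j=i$. So the pair of images lies in $R_i$. ∎

A minor condition holds in a product of clones exactly when it holds in both factors. Hence every blocker $\mathbb D$ is *meet-prime*: if $\mathbb A\wedge\mathbb A'\le\mathbb D$, then $\mathbb A\le\mathbb D$ or $\mathbb A'\le\mathbb D$.

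**Lemma 3.** *Let $\mathcal D$ be a set of pairwise incomparable blockers, none above $\mathbb A$. Suppose every $\mathbb X<\mathbb A$ lies below a member of $\mathcal D$. Then the structures $\mathbb A\wedge\mathbb D$, for $\mathbb D\in\mathcal D$, list the lower covers of $\mathbb A$ without repetition, and every $\mathbb X<\mathbb A$ lies below one of them.*

*Proof.* These meets are strictly below $\mathbb A$, and every $\mathbb X<\mathbb A$ lies below one of them. They are pairwise incomparable by meet-primeness. ∎

**Lemma 4.**

- (a) *$\mathbb B_3\le\mathbb T_3$, $\ \mathbb W\le\mathbb T_3$ and $\mathbb L_S\le\mathbb P_S$.*
- (b) *$\mathbb T_3,\mathbb B_3,\mathbb W$ satisfy every $\Sigma_G$. Moreover, $\mathbb T_3,\mathbb B_3$ satisfy $\Omega$, and $\mathbb T_3,\mathbb W$ satisfy $\mathrm{Cube}_3$.*
- (c) *Every group action satisfies $\mathrm{Cube}_2$ and every $\Lambda_S$. Every $\mathbb L_S$ satisfies $\mathrm{Cube}_2$.*
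- (d) *$\mathbb L_S\le\mathbb P_G$ if and only if $\mathbb P_S\le\mathbb P_G$.*

*Proof.* (a) Identifying two coordinates of $\mathrm{NAND}_3$ defines $\mathrm{NAND}_2$. A quasi Maltsev operation $m$ gives $\Omega$, with $t(x,y,z,w)=m(y,z,w)$ and $t'(x,y,z,w)=m(x,x,x)$. So $\mathbb W$ fails $\mathrm{Cube}_2$. Finally, $\Sigma_S$ implies $\Lambda_S$ by adding a dummy variable, so $\mathbb L_S$ fails $\Sigma_S$.

(b) Each $\mathbb B_k$ is preserved by the minimum operations of all arities. So is $\mathbb W$, for the order $0'<0<1'<1$. This gives every $\Sigma_G$.

On $\mathbb B_k$, the condition $\Omega$ is witnessed by $s=xy$ and $t=t'=x(y+z+w)$, computed modulo 2.

The Boolean majority preserves $\mathbb B_2$. On $W$, define a majority operation as follows. If all three arguments lie in one set $\{j,j'\}$, take their majority. Otherwise take the first of the two arguments that lie in the same such set. This operation preserves $\{0,1\}$. On three pairs from $R_i$, it either returns one of the pairs or acts as the Boolean majority on a copy of $\mathrm{NAND}_2$. So it preserves $R_i$.

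(c) Let $d(x,y,z)$ be $z$ if $x=y$, and $x$ otherwise. This is a Maltsev operation. Let $\ell(\mathbf x;z)$ be $x$ if $\mathbf x=(x,\dots,x)$, and $z$ if $\mathbf x$ is not constant. This witnesses $\Lambda_S$. Both operations commute with all permutations.

For $\mathbb L_S$, extend $d$ from $P_S$ as follows. If one or three arguments are $*$, return $*$. If exactly two are $*$, return the other argument. This is a Maltsev polymorphism.

(d) One direction follows from (a). For the other, a witness of $\Sigma_G$ on $\mathbb P_S$ extends to $\mathbb L_S$ by returning $*$ whenever some argument is $*$. ∎

The next lemma extends a lemma of [MS] from simple groups to all groups, by the same method. I understand that Meyer has also studied the order among permutation groups, and I claim no priority for this lemma.

**Lemma 5.** *$\mathbb P_K\le\mathbb P_G$ if and only if $G/\Phi(G)$ is a quotient of $K$. In particular, $\mathbb P_G\equiv\mathbb P_{G/\Phi(G)}$.*

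*Proof.* The group $\Phi(G)$ acts trivially on $P_G$. An epimorphism $K\to G/\Phi(G)$ therefore makes $K$ act on $P_G$ by the same permutations as $G$. By (G1), there is a $K$-equivariant map $P_G\to P_K$. By (G3), $\mathbb P_K$ fails $\Sigma_G$.

Conversely, suppose $\mathbb P_K$ fails $\Sigma_G$. A witness of $\Sigma_G$ is the same as a $K$-equivariant map to $P_K$ from the set of $G$-orbits of maps $P_G\to P_K$. By (G1), $K$ fixes the orbit of some $a\colon P_G\to P_K$. Thus the subgroup
$$H=\{(k,g)\in K\times G: k\circ a=a\circ g\}$$
projects onto $K$.

Let $M<G$ be maximal, and let $y\in P_G$ be fixed by $M$. The first projection of $H_M=H\cap(K\times M)$ fixes $a(y)$, so it is a proper subgroup of $K$. Hence $H_M\ne H$ for every $M$, and $H$ projects onto $G$.

It follows that $N=\{g:(1,g)\in H\}$ is normal in $G$, and that $H$ induces an epimorphism $K\to G/N$. If $N\not\le M$ for a maximal subgroup $M$, then $G=MN$ and $H_M$ projects onto $K$, a contradiction. So $N\le\Phi(G)$. ∎

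## 4. Fixed points, majority operations and nodes

In this section $\mathcal C$ is idempotent, and groups act on algebras by automorphisms. Part (a) of the next lemma is essentially in [MS].

**Lemma 6.** *Let $G$ act on a nonempty algebra $B$.*

- (a) *If $\mathcal C$ satisfies every $\Sigma_S$, then $G$ has a fixed point in $B$.*
- (b) *If $\mathcal C$ satisfies every $\Lambda_S$ and $G$ has a fixed point in $B$, then $G$ has a fixed point in every $G$-invariant block $E$ of $B$.*

*Proof.* We prove (b) by induction on $|G|$. The trivial group is clear.

Suppose $G$ has a proper nontrivial normal subgroup $N$, and let $B^N$ be the subalgebra of $N$-fixed points. By induction $E\cap B^N$ is nonempty, so it is a block of $B^N$. Apply induction to the action of $G/N$ on $B^N$.

Suppose $G$ is simple. By induction and (G2), there is an equivariant map $a\colon P_G\to E$. Extend it by sending $*$ to a fixed point $z\in B$. If $\ell$ witnesses $\Lambda_G$, then $\ell(a)$ is fixed by (G3). It lies in $E$, because it is congruent to $\ell(e,\dots,e;z)=e$ for $e\in E$.

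For (a), use the same induction with $E=B$ and a witness of $\Sigma_G$ in the simple case. No point $z$ is needed. ∎

**Lemma 7.** *If $\mathcal C$ satisfies $\mathrm{Cube}_3$ and every $\Lambda_S$, then it contains a majority operation.*

*Proof.* By [BIMMVW], a variety with a 3-cube term has a 3-edge term and is congruence modular. If it is also congruence distributive, it has a majority term.

Suppose our variety is not congruence distributive. By Jónsson's characterisation of distributivity, its free algebra on three generators, which is finite, has a nondistributive congruence lattice. This modular lattice contains a diamond $M_3$, with bottom $\alpha$ and top $\beta$, say. By commutator theory [FM], $\beta/\alpha$ is abelian, and abelian algebras in a modular variety are affine.

A nontrivial block $E$ of $\beta/\alpha$ is therefore an idempotent affine algebra. It carries an abelian group structure in which all term operations have the form $\sum r_i(x_i)$, with endomorphisms $r_i$.

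Choose $e\in E$ of prime order $p$. On $E$, a witness of $\Lambda_{\mathbb Z/p}$ has the form
$$\ell=r(x_1)+\dots+r(x_p)+r'(z).$$
Then $e=\ell(e,\dots,e;0)=r(pe)=0$, a contradiction. ∎

Both main proofs construct a minion homomorphism $\mathcal M\to\mathcal C$, where $\mathcal M$ is an idempotent clone on at least two elements. They use the following terminology.

A *node* is a pair $v=(B,f)$, where $B$ is a nonempty algebra for $\mathcal C$ and $f\in\mathcal M(B)$. Its *size* is $|B|$. A *morphism* $(B,f)\to(C,g)$ is a homomorphism $\phi\colon B\to C$ with $\phi f=g$. A congruence $\theta$ of $B$ gives a quotient node $v/\theta$, whose elements are the $\theta$-blocks. We write $0$ for the equality congruence.

The operation $f$ has at least one essential coordinate. Let $B^\circ$ be the subalgebra generated by its essential coordinates. Deleting the coordinates outside $B^\circ$ gives a node $v^\circ$ on $B^\circ$, and the inclusion is a morphism $v^\circ\to v$. We call $v$ *reduced* if $B^\circ=B$.

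## 5. Proof of Theorem B

**(1) ⇒ (2).** This follows from Lemmas 2 and 4(c).

**(2) ⇒ (3).** We may assume that $\mathcal C=\operatorname{Pol}\mathbb A$ is idempotent. It has a Maltsev operation and satisfies every $\Lambda_S$. By Lemmas 4(a) and 7, it has a majority operation.

Put $n_0=|A|^2$. Let $G_1,\dots,G_k$ be the nontrivial groups of order at most $n_0!$ for which $\mathcal C$ fails $\Sigma_{G_i}$. Let $\mathcal M$ be an idempotent clone representing $\mathbb P_1\wedge\bigwedge_i\mathbb P_{G_i}$. There is a minion homomorphism $\mathcal C\to\mathcal M$, and
$$\mathcal M\models\Sigma_G\ \Longrightarrow\ \mathcal C\models\Sigma_G\qquad\text{whenever }1<|G|\le n_0!. \tag{1}$$

We choose $h(v)\in B$ for all nodes $v=(B,f)$ of size at most $n_0$, so that $\phi(h(v))=h(w)$ for every morphism $\phi\colon v\to w$. We use induction on the size $n$. For $n=1$ there is only one choice.

Let $v$ have size $n\ge2$. If $v$ is not reduced, put $h(v)=h(v^\circ)$.

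Suppose $v$ is reduced. For nonzero congruences $\theta,\eta$, the blocks $h(v/\theta)$ and $h(v/\eta)$ both lie in $h(v/(\theta\vee\eta))$. Congruences permute, so these two blocks intersect. By the Helly property,
$$D_v=\bigcap_{\theta\ne0}h(v/\theta)$$
is nonempty. It is a block, and it is invariant under $\operatorname{Aut}(v)$ by the induction hypothesis.

We claim that $\operatorname{Aut}(v)$ fixes a point of $B$. Otherwise take a minimal subgroup $G$ without a fixed point. By (G1) and (G2), there are equivariant maps $\alpha\colon B\to P_G$ and $\beta\colon P_G\to B$. The operation $\alpha f$ witnesses $\Sigma_G$ in $\mathcal M$. By (1), $\mathcal C$ also has a witness. Applying it to $\beta$ gives a fixed point of $G$, a contradiction.

By Lemma 6(b), we can choose $h(v)\in D_v$ fixed by $\operatorname{Aut}(v)$. Make this choice for one node in each isomorphism class, and transport it along isomorphisms.

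The resulting $h$ respects isomorphisms. It respects proper quotient maps: by construction for reduced $v$, and by induction applied to $v^\circ\to v/\theta$ otherwise. It respects a proper inclusion $u\to v$, because $u^\circ=v^\circ$. Every morphism is a composite of maps of these three kinds, so the induction is complete.

For a nonempty subalgebra $R\subseteq A^2$ and $r\in\mathcal M(R)$, we now have
$$\bigl(h(A,\pi_1r),\,h(A,\pi_2r)\bigr)=h(R,r)\in R.$$
Lemma 1 and the Baker–Pixley theorem give a minion homomorphism $\mathcal M\to\mathcal C$.

**(3) ⇒ (4).** Suppose $k\ge1$. Let $\mathbb X$ be the action of $G=\prod G_i$ on $X=\prod P_{G_i}$. The factor $G_i$ has no fixed point in $X$, and $P_{G_i}$ maps $G_i$-equivariantly into $X$. By (G3), $\mathbb X$ fails each $\Sigma_{G_i}$. Hence $\mathbb X\le\mathbb A$.

Conversely, $\mathcal C=\operatorname{Pol}\mathbb A$ fails each $\Sigma_{G_i}$, so there are equivariant maps $h_i\colon\mathcal C(P_{G_i})\to P_{G_i}$. The map $f\mapsto(h_i(\pi_if))_i$ from $\mathcal C(X)$ to $X$ is $G$-equivariant. Lemma 1 gives $\mathbb A\le\mathbb X$.

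**(4) ⇒ (1).** This holds because $\mathbb P_{\mathbb Z/2}\le\mathbb P_1$.

**The lower covers.** The structure $\mathbb P_1$ satisfies every $\Sigma_G$. So meet-primeness and Lemma 5 give the stated description of $\mathcal F(\mathbb A)$, and show that
$$\mathbb A\equiv\mathbb P_1\wedge\bigwedge_{G\in\mathcal F(\mathbb A)}\mathbb P_G. \tag{2}$$

Let $\mathcal D$ consist of $\mathbb T_3$ and the structures $\mathbb L_S$ and $\mathbb P_K$ specified in the theorem. None is above $\mathbb A$. They are pairwise incomparable, for the following reasons.

- $\mathbb T_3$ lies below no $\mathbb P_K$ or $\mathbb L_S$, by Lemma 4(a,b).
- No other member lies below $\mathbb T_3$, and no $\mathbb P_K$ lies below an $\mathbb L_S$, by Lemma 4(c).
- Distinct $\mathbb P_K$ are incomparable, by Lemma 5 and the condition on quotients of $K$.
- For nontrivial Frattini-free $G$, Lemmas 4(d) and 5 show that $\mathbb L_S\le\mathbb P_G$ forces $G\cong S$. This excludes $\mathbb L_S\le\mathbb P_K$, since $S\in\mathcal F(\mathbb A)$ and $K\notin\mathcal F(\mathbb A)$. It also excludes $\mathbb L_S\le\mathbb L_{S'}$ for $S'\not\cong S$.

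Let $\mathbb X<\mathbb A$, so that $\mathcal F(\mathbb X)\supseteq\mathcal F(\mathbb A)$. If the inclusion is strict, take $K$ of least order in the difference. Then $\mathbb X\le\mathbb P_K$, and $\mathbb P_K\in\mathcal D$ by Lemma 5.

If the two sets are equal, then by (2), $\mathbb X$ does not satisfy the equivalent conditions of the theorem. So $\mathbb X$ lies below $\mathbb T_3$ or some $\mathbb L_S$. In the latter case $S\in\mathcal F(\mathbb X)=\mathcal F(\mathbb A)$. Lemma 3 finishes the proof. ∎

## 6. The structures constructable from $\mathbb T_3$

**Theorem C.** *$\mathbb T_3\le\mathbb A$ if and only if $\mathbb A$ satisfies $\mathrm{Cube}_3$, $\Omega$, and $\Sigma_S$ for every simple group $S$.*

Necessity is Lemma 4(b). For sufficiency, assume that $\mathcal C=\operatorname{Pol}\mathbb A$ is idempotent and satisfies these conditions. Since $\Sigma_S$ implies $\Lambda_S$, Lemma 7 gives a majority operation $m\in\mathcal C$.

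The sets $Y_0,Y_1$ from the proof of Lemma 2 are subalgebras of $\mathcal C(\{0,1\})$, and swapping the two variables interchanges them. Their intersection is nonempty. By Lemma 6(a), it contains a commutative operation. We can therefore fix $s,t\in\mathcal C$ with
$$t(x,y,z,z)=t(x,z,z,y)=s(x,y)=s(y,x). \tag{3}$$

### 6.1. Subideals

For subalgebras $I\subseteq J$, call $I$ an *ideal* of $J$ if $s(I,J)\subseteq I$. This is a special case of absorption in the sense of Barto and Kozik [BKo]. Call $I$ a *subideal* of $J$, written $I\lhd J$, if there is a chain $I=I_0\subseteq\dots\subseteq I_k=J$ in which each term is an ideal of the next.

If $I\lhd J$, then $I\cap X\lhd J\cap X$ for every subalgebra $X$, and $\phi(I)\lhd\phi(J)$ for every homomorphism $\phi$.

**Lemma 8.** *Any two nonempty subideals of an algebra $B$ intersect. Hence a nonempty algebra $B$ has a least nonempty subideal $Z(B)$. Every nonempty subideal of $B\times C$ contains $Z(B)\times Z(C)$.*

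*Proof.* Take chains of nonempty ideals $I_0\subseteq\dots\subseteq I_k=B$ and $J_0\subseteq\dots\subseteq J_l=B$. We show $I_i\cap J_j\neq\emptyset$ by downward induction on $i+j$. This is clear if $i=k$ or $j=l$. Otherwise take $a\in I_i\cap J_{j+1}$ and $b\in I_{i+1}\cap J_j$. Then $s(a,b)\in I_i\cap J_j$. Intersections of subideals are subideals, so $Z(B)$ exists.

Let $I\lhd B\times C$ be nonempty. Its first projection contains $Z(B)$. Its fibre over any $b\in Z(B)$ is thus a nonempty subideal of $C$, and so contains $Z(C)$. ∎

### 6.2. Zigzags

Consider algebras $B_0,\dots,B_k$ and subalgebras $R_i\subseteq B_{i-1}\times B_i$. We compose relations from left to right.

Let $\Gamma$ be the undirected graph on the disjoint union of the *levels* $B_i$, with edges given by the $R_i$. Let $\Gamma_{ij}$ be its subgraph on levels $i,\dots,j$. Put
$$T_{ij}=\{(a,b)\in B_i\times B_j: a\text{ and }b\text{ are connected in }\Gamma_{ij}\}.$$

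A *crossing* of $\{0,\dots,k\}$ is a sequence $w=(w_0,\dots,w_r)$ in this set with $w_0=0$, $w_r=k$, and all steps $\pm1$. Let $R_w$ be the set of pairs joined by a walk in $\Gamma$ with level sequence $w$. It is a composite of the $R_i$ and their converses, hence a subalgebra. Clearly $T_{0k}=\bigcup_wR_w$.

**Lemma 9.** *$T_{0k}$ is a subalgebra, and $R_w\lhd T_{0k}$ for every crossing $w$.*

*Proof.* We may assume $k\ge1$.

*Step 1: every subalgebra $J\subseteq B\times C$ is an ideal of $JJ^{-1}J$.* Let $(a,b)\in J$ and $(c,d)\in JJ^{-1}J$. Choose $(c,d'),(c',d'),(c',d)\in J$. Apply $t$ to $(a,b)$ and these three pairs, in this order. By (3), the result is $(s(a,c),s(b,d))$, which thus lies in $J$.

*Step 2: $R_1\cdots R_k\lhd R_w$ for every crossing $w$.* Use induction on the length of $w$. If $w$ is not monotone, divide it into maximal monotone runs. The first run is at least as long as the second, and the last is at least as long as its predecessor. So a shortest interior run is no longer than either neighbour.

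Consequently $R_w=XJJ^{-1}JY$, where $XJY=R_{w'}$ for a shorter crossing $w'$. By Step 1, applying $s$ to witnessing walks shows that $R_{w'}$ is an ideal of $R_w$.

*Step 3: for crossings $w,w'$ there is a crossing $w''$ with $R_w,R_{w'}\lhd R_{w''}$.* We use the classical mountain-climbing argument. Let $w,w'$ have lengths $r,r'$. Form the graph on the pairs $(i,j)$ with $w_i=w'_j$, joining two pairs when both coordinates differ by one.

The degree of $(i,j)$ is $uu'+dd'$. Here $u,d$ count the neighbouring positions of $i$ at which $w$ is higher, respectively lower, and $u',d'$ do the same for $j$ and $w'$.

If both positions are interior, then $u+d=u'+d'=2$, and the degree is even. If exactly one is an endpoint, the common level is $0$ or $k$, and the degree is 2. The remaining vertices $(0,0)$ and $(r,r')$ have degree 1. They must therefore lie in the same component.

A walk between them gives crossings $\alpha$ of $\{0,\dots,r\}$ and $\alpha'$ of $\{0,\dots,r'\}$ with $w\circ\alpha=w'\circ\alpha'$. Call this common crossing $w''$. Step 2, applied to the sequence of factors of $R_w$ and the crossing $\alpha$, gives $R_w\lhd R_{w''}$. The same holds for $w'$.

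There are only finitely many relations $R_w$. By Step 3, one of them is largest and has all the others as subideals. It equals $T_{0k}$. ∎

Lemma 9 applies equally to every interval of levels.

### 6.3. Paths of nodes

Use nodes with $\mathcal M=\operatorname{Pol}\mathbb B_2$. We regard $f\in\mathcal M(B)$ as a Boolean function on subsets of $B$. Then $f(\emptyset)=0$, $f(B)=1$, and any two sets with value 1 intersect.

A *link* from $(B,f)$ to $(C,g)$ is a nonempty subalgebra $R\subseteq B\times C$ for which some $r\in\mathcal M(R)$ satisfies $\pi_1r=f$ and $\pi_2r=g$. Converses of links are links, and so are graphs of morphisms.

A *path* is a sequence of nodes $(B_0,f_0),\dots,(B_k,f_k)$ with links $R_1,\dots,R_k$ between consecutive nodes. Its *relation* is $Q=R_1\cdots R_k$, which is equality if $k=0$. Paths have the following properties.

- **(P1)** If $f_{i-1}(U)=f_i(V)=1$, then $R_i$ meets $U\times V$.
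- **(P2)** If $X$ is a union of components of $\Gamma_{ij}$, then $f_i(X\cap B_i)=f_j(X\cap B_j)$.
- **(P3)** All essential coordinates of $f_{i-1}$ lie in $\pi_1(R_i)$.

To see this, let $r$ witness that $R_i$ is a link. Then $f_{i-1}(U)=r(\pi_1^{-1}U)$ and $f_i(V)=r(\pi_2^{-1}V)$, which gives (P1) and (P3). For (P2), consecutive levels of $X$ have the same preimage in the link between them.

**Lemma 10.** *The relation of every path is nonempty.*

*Proof.* Define the following subalgebras of $B_i$, the last one for $i\ge1$:
$$U_i=\pi_2(T_{0i}),\quad V_i=\pi_1(T_{ik}),\quad V_i'=\pi_1(R_{i+1}\cdots R_k),\quad U_i'=\pi_2(T_{0,i-1}R_i).$$
Lemma 9 gives $U'_i\lhd U_i$ and $V'_i\lhd V_i$. Apply (P2) to the components of $\Gamma_{0i}$ meeting $B_0$, and to those of $\Gamma_{ik}$ meeting $B_k$. This gives $f_i(U_i)=f_i(V_i)=1$.

We show $U_i\cap V_i'\neq\emptyset$ by downward induction on $i$. For $i=k$, we have $V_k'=B_k$ and $U_k\ne\emptyset$.

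Suppose the claim holds for $i\ge1$. By (P1), $R_i$ meets $U_{i-1}\times V_i$, so $U_i'\cap V_i\ne\emptyset$. Thus $U_i'\cap V_i$ and $U_i\cap V_i'$ are nonempty subideals of $U_i\cap V_i$. By Lemma 8, there is $b\in U_i'\cap V_i'$. It has an $R_i$-neighbour in $U_{i-1}$, and that neighbour lies in $V_{i-1}'$.

For $i=0$, the claim says that $R_1\cdots R_k\ne\emptyset$. ∎

### 6.4. A coherent choice of points

**Proposition 11.** *For every $n$, one can choose $h(v)\in B$ for each node $v=(B,f)$ of size at most $n$, so that $(h(v),h(w))\in Q$ whenever $Q$ is the relation of a path between two such nodes $v,w$. The intermediate nodes of the path may have any size.*

*Proof.* The case $n=1$ is Lemma 10. Let $n\ge2$, and suppose $h$ has been chosen for smaller nodes. In particular, it respects morphisms between them.

Call a node *active* if it has size less than $n$, or is reduced of size $n$. It suffices to treat active endpoints. For any other node $v$ of size $n$, put $h(v)=h(v^\circ)$ and extend paths by the inclusion link.

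For an active node $v=(B,f)$, let
$$\mathcal E_v=\{h(v/\theta): |B/\theta|<n\},\qquad D_v=\bigcap\mathcal E_v.$$
The members of $\mathcal E_v$ are blocks of $B$. If $|B|<n$, then $D_v=\{h(v)\}$.

**Claim 1.** *The relation $Q$ of a path between active nodes $v,w$ meets $D_v\times D_w$.*

Extend the path by a quotient link at each end. The induction hypothesis gives
$$Q\cap(E\times E')\ne\emptyset\qquad(E\in\mathcal E_v,\ E'\in\mathcal E_w). \tag{4}$$

Next fix $E,E'\in\mathcal E_v$. We show that the first projection of the relation of every path starting at $v$ meets $E\cap E'$, whatever its last node. We use induction on its length. For length zero, use (4) with $w=v$.

Write the relation of a longer path as $Q'R$, where $R$ is its last link and starts at the node $u$. By induction, there is $(a,c)\in Q'$ with $a\in E\cap E'$.

The relation $\Delta=\{(x,x):x\in\pi_1(R)\}$ is a link from $u$ to itself: take the minor of a witness for $R$ along $(x,y)\mapsto(x,x)$. Apply (4) to the closed path with relation $Q'\Delta Q'^{-1}$. This gives $e\in E$, $e'\in E'$ and $c'\in\pi_1(R)$ with $(e,c'),(e',c')\in Q'$. Applying the majority operation, we obtain
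$$(m(e,e',a),\,c')\in Q'.$$
Since $E,E'$ are blocks, $m(e,e',a)\in E\cap E'$. Since $c'\in\pi_1(R)$, this element lies in $\pi_1(Q'R)$, as required.

Together with (4), and the same argument for reversed paths, this shows that the sets
$$Q\cap\pi_1^{-1}(E)\quad(E\in\mathcal E_v),\qquad Q\cap\pi_2^{-1}(E')\quad(E'\in\mathcal E_w)$$
intersect pairwise. They are blocks of the algebra $Q$, so the Helly property proves Claim 1. In particular, every $D_v$ is nonempty.

**Claim 2.** *Consider a path of length $k$ from an active node $v=(B,f)$ to an active node $w=(C,g)$. Either $D_v$ lies in one component of $\Gamma$, or both nodes have size $n$ and $T_{0k}$ is the graph of an isomorphism $v\to w$.*

We may assume that $v$ is reduced of size $n$, since otherwise $D_v$ is a singleton. Let $j\le k$ be largest with $\pi_1(T_{0j})=B$; the value $j=0$ qualifies.

Connectivity in $\Gamma_{0j}$ restricts on level $0$ to $\theta=T_{0j}T_{0j}^{-1}$. By Lemma 9, this equivalence relation is a congruence. If $\theta\ne0$, then $D_v\subseteq h(v/\theta)$ lies in one component.

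Suppose $\theta=0$. For $a\in B$, put $X_a=\{b\in B_j:(a,b)\in T_{0j}\}$. These sets are nonempty and pairwise disjoint. By (P2),
$$f(U)=f_j\Bigl(\bigcup_{a\in U}X_a\Bigr)\qquad(U\subseteq B). \tag{5}$$

If $j<k$, then $B'=\pi_1(T_{0,j+1})$ is a proper subalgebra of $B$. For $a\notin B'$, the set $X_a$ is disjoint from $\pi_1(R_{j+1})$. By (P3) and (5), $a$ is an inessential coordinate of $f$. So $B'$ contains all essential coordinates, contradicting that $v$ is reduced.

Hence $j=k$. Since $|C|\le n=|B|$, the sets $X_a$ are singletons covering $C$. The subalgebra $T_{0k}$ is therefore the graph of an isomorphism $\phi\colon B\to C$, and (5) says that $\phi f=g$. This proves Claim 2.

**The choice of $h$.** By the induction hypothesis, an isomorphism $v\to w$ of active nodes maps $D_v$ onto $D_w$. Hence it maps $Z(D_v)$ onto $Z(D_w)$.

For one reduced node $v$ of size $n$ in each isomorphism class, use Lemma 6(a) to choose $h(v)\in Z(D_v)$ fixed by $\operatorname{Aut}(v)$. Transport these choices along isomorphisms. Now $h$ respects isomorphisms, and $h(v)\in Z(D_v)$ for every active $v$.

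Take a path between active nodes $v,w$, with relation $Q$, and put $T=T_{0k}$. By Claim 1 and Lemma 9,
$$\emptyset\ne Q\cap(D_v\times D_w)\ \lhd\ T\cap(D_v\times D_w). \tag{6}$$

Suppose $T$ is the graph of an isomorphism $\phi\colon v\to w$. Then the left side of (6) projects to a nonempty subideal of $D_v$, which contains $h(v)$. Since $Q\subseteq T$ and $\phi(h(v))=h(w)$, we get $(h(v),h(w))\in Q$.

Otherwise, apply Claim 2 to the path and to its reverse. Each of $D_v,D_w$ lies in a single component of $\Gamma$, and by Claim 1 it is the same component. The right side of (6) is thus $D_v\times D_w$. By Lemma 8, the left side contains $Z(D_v)\times Z(D_w)$, and hence contains $(h(v),h(w))$. ∎

*Proof of Theorem C.* Apply Proposition 11 with $n=|A|$. For a nonempty subalgebra $R\subseteq A^2$ and $r\in\mathcal M(R)$, the relation $R$ is a link from $(A,\pi_1r)$ to $(A,\pi_2r)$. Hence
$$\bigl(h(A,\pi_1r),\,h(A,\pi_2r)\bigr)\in R.$$
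Lemma 1 and the Baker–Pixley theorem give a minion homomorphism $\operatorname{Pol}\mathbb B_2\to\mathcal C$. Thus $\mathbb T_3\equiv\mathbb B_2\le\mathbb A$. ∎

## 7. Proof of Theorem A

**Part 1.** Let $\mathcal D$ consist of $\mathbb B_3$, $\mathbb W$ and all $\mathbb P_S$. By Lemmas 4 and 5, these blockers are pairwise incomparable, and none is above $\mathbb T_3$. By Theorem C and Lemma 2, every structure strictly below $\mathbb T_3$ lies below one of them. Apply Lemma 3, and use $\mathbb B_3,\mathbb W\le\mathbb T_3$.

**Part 2.** Apply Theorem B to $\mathbb P_S$, for which $\mathcal F(\mathbb P_S)=\{S\}$. It gives the covers $\mathbb T_3\wedge\mathbb P_S$, $\ \mathbb L_S$, and $\mathbb P_S\wedge\mathbb P_K$. Here $K\not\cong S$ is nontrivial and Frattini-free, and all its proper nontrivial Frattini-free quotients are isomorphic to $S$.

The simple groups $K$ give the covers $\mathbb P_S\wedge\mathbb P_{S'}$. If $K$ is not simple, it has $S$ as a quotient, and the cover is $\mathbb P_K$ by Lemma 5. It remains to identify these nonsimple groups.

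Every Frattini-free quotient of a group $G$ is a quotient of $G/\Phi(G)$. So if $K$ has a unique minimal normal subgroup $N$, the condition on its quotients is equivalent to $(K/N)/\Phi(K/N)\cong S$.

Suppose instead that $K$ has distinct minimal normal subgroups $N_1,N_2$. We show that $K$ is a subdirect power of $S$.

The quotient of $K$ by the core of a maximal subgroup is nontrivial and Frattini-free. If all these cores are nontrivial, all these quotients are $S$. The cores intersect in $\Phi(K)=1$, and the assertion follows.

Otherwise $K$ has a faithful primitive action. Then $N_1,N_2$ are nonabelian, and each is the centraliser of the other [DM, Theorem 4.3B]. Write $F/N_1=\Phi(K/N_1)$. This group is nilpotent, so $N_2\not\le F$. Hence $F\cap N_2=1$, and $F\le C_K(N_2)=N_1$. Thus $K/N_1$ is Frattini-free, and so is isomorphic to $S$. The same holds for $K/N_2$, and the assertion follows again.

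A finite subdirect power of a simple group is a direct power. So $K\cong S^r$ with $r\ge2$. Since $S^2$ is Frattini-free, $r=2$. Conversely, every proper nontrivial quotient of $S^2$ is isomorphic to $S$. This gives the list in Part 2.

**The fourth layer.** By Lemmas 4 and 5, the only third-layer element above $\mathbb B_3$ or $\mathbb W$ is $\mathbb T_3$. The only one above $\mathbb L_S$, $\mathbb P_{S\times S}$ or a listed $\mathbb P_K$ is $\mathbb P_S$. By meet-primeness, the only ones above a listed meet are its two factors.

Thus each listed structure is a lower cover of every third-layer element above it. Two comparable listed structures are therefore lower covers of a common element, and hence equivalent.

Finally, every structure outside the first three layers is strictly below a third-layer element, so it lies below a listed structure. The listed classes are therefore exactly the fourth layer. ∎

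## References

- **[BBKO]** L. Barto, J. Bulín, A. Krokhin, J. Opršal, *Algebraic approach to promise constraint satisfaction*, J. ACM 68 (2021).
- **[BIMMVW]** J. Berman, P. Idziak, P. Marković, R. McKenzie, M. Valeriote, R. Willard, *Varieties with few subalgebras of powers*, Trans. Amer. Math. Soc. 362 (2010).
- **[BKa]** L. Barto, M. Kapytka, *Multisorted Boolean clones determined by binary relations up to minion homomorphisms*, Algebra Universalis 86 (2025).
- **[BKo]** L. Barto, M. Kozik, *Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem*, Log. Methods Comput. Sci. 8 (2012).
- **[BOP]** L. Barto, J. Opršal, M. Pinsker, *The wonderland of reflections*, Israel J. Math. 223 (2018).
- **[BP]** K. Baker, A. Pixley, *Polynomial interpolation and the Chinese remainder theorem for algebraic systems*, Math. Z. 143 (1975).
- **[BS]** M. Bodirsky, F. Starke, *Maximal digraphs with respect to primitive positive constructability*, arXiv:2103.08625.
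- **[BSV]** M. Bodirsky, F. Starke, A. Vucaj, *Smooth digraphs modulo primitive positive constructability and cyclic loop conditions*, arXiv:1906.05699.
- **[BV]** M. Bodirsky, A. Vucaj, *Two-element structures modulo primitive positive constructability*, Algebra Universalis 81 (2020).
- **[BVZ]** M. Bodirsky, A. Vucaj, D. Zhuk, *The lattice of clones of self-dual operations collapsed*, Internat. J. Algebra Comput. 33 (2023).
- **[DM]** J. Dixon, B. Mortimer, *Permutation Groups*, Springer, 1996.
- **[FKRV]** S. Fioravanti, M. Kompatscher, B. Rossi, A. Vucaj, *Mal'cev clones over a three-element set up to minor-equivalence*, arXiv:2508.06918.
- **[FM]** R. Freese, R. McKenzie, *Commutator Theory for Congruence Modular Varieties*, Cambridge University Press, 1987.
- **[MS]** S. Meyer, F. Starke, *Finite simple groups in the primitive positive constructability poset*, arXiv:2409.06487.
- **[Ol]** R. Olšák, *Products of Boolean clones up to minion homomorphisms*, arXiv:2610.12484.
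- **[Op]** J. Opršal, *Taylor's modularity conjecture and related problems for idempotent varieties*, Order 35 (2018).
- **[St]** F. Starke, *Digraphs modulo primitive positive constructability*, PhD thesis, TU Dresden.
- **[VZ]** A. Vucaj, D. Zhuk, *Submaximal clones over a three-element set up to minor-equivalence*, arXiv:2304.12807.
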